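\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathbb{R}\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\perf}{\mathsf{perf}}
\DeclareMathOperator{\modules}{\mathsf{mod}}
\DeclareMathOperator{\Gproj}{\mathsf{Gproj}}
\DeclareMathOperator{\Gstable}{\underline{\mathsf{Gproj}}}
\newcommand{\D}{\mathsf D}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\Dsg}{\mathsf D_{\mathsf{sg}}}
\newcommand{\Lambdae}{\Lambda^{\mathsf e}}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}
\newcommand{\op}{\mathsf{op}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremI}{Theorem I}
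\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Change of rings and the horseshoe lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Singularity category, Gorenstein projective module, Change of rings,
Adjoint functor, Stable $t$-structure}

\begin{abstract}
We give a short and elementary proof of the theorem of Oppermann, Psaroudakis
and Stai on the functors that a morphism of rings induces between singularity
categories and between stable categories of Gorenstein projective modules.
Extension and restriction of scalars are handled by a single argument, in which
the only construction is the horseshoe lemma. The proof is valid for right
noetherian rings. We also determine which enveloping algebra the criterion for
full faithfulness requires.
\end{abstract}

\maketitle

\section{Introduction}

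\subsection*{Singularity categories under change of rings}

Buchweitz \cite{Bu} associated to a noetherian ring $R$ the triangulated
category $\Dsg(R)=\Db(\modules R)/\perf R$, which Orlov \cite{Or} later studied
for schemes. The stable category $\Gstable R$ of finitely generated Gorenstein
projective modules sits inside it as a full triangulated subcategory, and fills
it when $R$ is Gorenstein. An arbitrary morphism of rings need not induce
functors on either level. Oppermann, Psaroudakis and Stai found conditions under
which it does, and our purpose is to give a simpler proof of their main theorem,
which reads as follows.

\begin{theoremI}[{\cite[Theorem~I]{OPS}}]
Let $f\colon\Lambda\to\Gamma$ be a morphism of right noetherian rings. Assume
that $\Gamma$ is finitely generated and of finite projective dimension as a
right $\Lambda$-module, and of finite flat dimension as a left $\Lambda$-module.
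\begin{enumerate}[label=\textup{(\roman*)}]
\item The functor $-\otimes_\Lambda\Gamma$ preserves finitely generated
Gorenstein projective modules, and there is a square
\[
\begin{tikzcd}[column sep=huge]
\Gstable\Lambda \arrow[r,"-\otimes_\Lambda\Gamma"] \arrow[d,hook]
  & \Gstable\Gamma \arrow[d,hook] \\
\Dsg(\Lambda) \arrow[r,"-\Lotimes_\Lambda\Gamma"] & \Dsg(\Gamma)
\end{tikzcd}
\]
which commutes up to natural isomorphism. Restriction of scalars induces a right
adjoint $\res_{\Dsg}$ of the bottom functor.

\item If $\RHom_\Lambda(\Gamma,\Lambda)\in\perf\Gamma$, then
$\RHom_\Lambda(\Gamma,-)$ induces a right adjoint of $\res_{\Dsg}$, and
$\res_{\Dsg}$ restricts to a functor
$\res\colon\Gstable\Gamma\to\Gstable\Lambda$.

\item Suppose that $f$ is a morphism of algebras over a regular commutative
noetherian ring $k$, that $\Lambda$ is module finite over $k$, and that
$\Cone(f)\in\perf\Lambdae$. Then both horizontal functors in \textup{(i)} are
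fully faithful, and $\left(\Dsg(\Lambda),\Ker(\res_{\Dsg})\right)$ is a stable
$t$-structure in $\Dsg(\Gamma)$. If the hypothesis of \textup{(ii)} holds as
well, then it restricts to a stable $t$-structure
$\left(\Gstable\Lambda,\Ker(\res)\right)$ in $\Gstable\Gamma$.
\end{enumerate}
\end{theoremI}

In \cite{OPS} the rings are module finite algebras over a commutative noetherian
ring, and $\Gamma$ has finite projective dimension on both sides. This is a
special case of our hypotheses. The symbol $\Lambdae$ is not defined there. We
read it as $\Lambda^{\op}\Lotimes_k\Lambda$, which is the usual enveloping
algebra whenever $\Lambda$ is flat over $k$, for instance over a field. Without
flatness the underived reading makes (iii) false --- see
Example~\ref{ex:underived}. Theorems~II and~III of \cite{OPS}, on homotopy
categories of big modules and on $0$-cocompact objects, are separate results and
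are not treated here.

\subsection*{The method and earlier work}

The substance of Theorem~I is that Gorenstein projective modules are preserved.
In \cite{OPS} this is shown separately for extension and for restriction of
scalars. For the latter, a restricted complete resolution is resolved by means
of a right adjoint $\rho$ to the inclusion of the homotopy category of
projective modules into that of all modules. One then has to compute $\rho$
\cite[Proposition~2.5]{OPS} and to control its effect on boundaries
\cite[Lemma~3.6]{OPS}. Another route goes through Hu and Pan's theory of stable
functors of non-negative functors \cite[Theorem~5.3]{HP} --- see also
\cite{CHQW}.

We need neither $\rho$ nor stable functors. Rather than resolving a complex and
then locating its cycles, we resolve the cycles, and the horseshoe lemma
supplies the complex. Its total acyclicity comes down to a single $\Ext$-group.
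We do this once, for the tensor product with a bimodule
(Theorem~\ref{thm:bimodule}). Parts (i) and (ii) of Theorem~I, including both
adjunctions, are then the cases of the bimodules ${}_\Lambda\Gamma_\Gamma$ and
${}_\Gamma\Gamma_\Lambda$.

The individual ingredients are not new. Bimodule versions of the results of
\cite{OPS} for finite dimensional algebras over a field are due to Dalezios
\cite{Da} and to Qin, Xu, Zhang and Zhou \cite{QXZZ}. The second of these papers
is the closest to ours. In that setting it shows that the tensor functor
restricts to the stable categories, under weaker hypotheses than we use, and one
of its criteria is phrased through a fixed syzygy of the tensor product. Testing
total acyclicity on cycles is \cite[Lemma~5.1]{HP}. Producing Gorenstein
projective modules with the horseshoe lemma is a familiar device; compare
\cite{MT} for periodic modules. The shifting of $\Tor$, the use of adjunction to
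compute $\Ext$, and the argument for (iii) follow \cite{OPS}. What we offer is an
arrangement of these ideas which proves the whole theorem, without a ground
field, from textbook homological algebra.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the standard facts we use.
Section~\ref{sec:main} contains the proof of Theorem~I and the example on
enveloping algebras.

\subsection*{Notation}
The rings $R$ and $S$ are right noetherian, modules are right modules, and
complexes are graded cohomologically. We write $\D(R)$ for the derived category
of all $R$-modules, and view $\Db(\modules R)$ as the subcategory of complexes
with finitely generated total homology. The thick subcategory generated by $R$
is $\perf R$. A \emph{stable $t$-structure} is a pair $(\mathsf X,\mathsf Y)$ of
subcategories, closed under all shifts, such that
$\Hom(\mathsf X,\mathsf Y)=0$ and every object $T$ lies in a triangle
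$X\to T\to Y\to X[1]$ with $X\in\mathsf X$ and $Y\in\mathsf Y$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gorenstein projective modules}\label{sub:gproj}

An acyclic complex $P$ of finitely generated projective $R$-modules is
\emph{totally acyclic} if $\Hom_R(P,R)$ is acyclic too. The cycles of such
complexes form the category $\Gproj R$. An acyclic complex $P$ is the same thing
as a family of exact sequences
\begin{equation}\label{eq:pieces}
0\to M_i\to P^i\to M_{i+1}\to 0,\qquad i\in\mathbb Z,
\end{equation}
and the homology groups of $\Hom_R(P,R)$ are the groups $\Ext^1_R(M_i,R)$. So
$P$ is totally acyclic precisely when these vanish for all $i$. In that case
$\Ext^n_R(M_i,R)\cong\Ext^1_R(M_{i-n+1},R)=0$ for every $n>0$.

The vertical arrows in Theorem~I are given by the following well known result
--- see \cite[Theorem~4.4.1]{Bu} for Gorenstein rings and \cite{BJO,Ch} in
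general.

\begin{theorem}
The exact category $\Gproj R$ is Frobenius, and viewing a module as a stalk
complex gives a fully faithful triangle functor $\Gstable R\to\Dsg(R)$.
\end{theorem}

We identify $\Gstable R$ with the essential image of this functor, which is a
triangulated subcategory of $\Dsg(R)$.

\subsection{Syzygies}

A \emph{$d$-th syzygy} of $L\in\modules S$ is a module $N$ in an exact sequence
\[
0\to N\to E_{d-1}\to\cdots\to E_0\to L\to 0
\]
with each $E_j$ finitely generated projective. For $d=0$ we mean $N=L$. One has
$\Ext^1_S(N,-)\cong\Ext^{d+1}_S(L,-)$, and $L\cong N[d]$ in $\Dsg(S)$.

Let $0\to L'\to L\to L''\to0$ be exact in $\modules S$, and let $N'$ and $N''$
be any $d$-th syzygies of $L'$ and $L''$. The horseshoe lemma
\cite[Lemma~2.2.8]{We} provides an exact sequence $0\to N'\to N\to N''\to0$ in
which $N$ is a $d$-th syzygy of $L$.

\subsection{Enveloping algebras}\label{sub:env}

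Let $\Lambda$ be an algebra over a commutative ring $k$, and let $X$ be a
complex of $\Lambda$-modules. All we need to know about $\Lambdae$ is that there
is a triangle functor $\Phi_X\colon\D(\Lambdae)\to\D(\Lambda)$ with
\begin{equation}\label{eq:env}
\Phi_X(\Lambdae)\cong X\Lotimes_k\Lambda
\qquad\text{and}\qquad
\Phi_X(C)\cong X\Lotimes_\Lambda C
\end{equation}
for each complex $C$ of $k$-central $\Lambda$-bimodules.

If $\Lambda$ is flat over $k$, then $\Lambdae=\Lambda^{\op}\otimes_k\Lambda$ and
$\Phi_X=X\Lotimes_\Lambda-$. In general $\Lambdae=A^{\op}\otimes_k\Lambda$,
where $A\to\Lambda$ is a quasi-isomorphism of dg $k$-algebras with $A$ K-flat
over $k$. We then put $\Phi_X=P\otimes_A-$ for a semifree resolution $P$ of $X$
over $A$. The isomorphisms \eqref{eq:env} hold because $P$ is K-flat over $k$
and $P\otimes_A\Lambda$ is a semifree resolution of $X$ over $\Lambda$.

\section{Tensor products with a bimodule}\label{sec:main}

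The first two parts of Theorem~I are instances of the following statement.

\begin{theorem}\label{thm:bimodule}
Let $U$ be an $R$--$S$-bimodule and $d\geq0$ an integer such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item ${}_RU$ has finite flat dimension;
\item $U_S$ is finitely generated of projective dimension at most $d$;
\item $B=\RHom_S(U,S)$ is isomorphic in $\D(R)$ to a bounded complex of finitely
generated projective modules concentrated in degrees at most $d$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functors $-\Lotimes_RU$ and $\RHom_S(U,-)$ induce an adjoint pair
between $\Dsg(R)$ and $\Dsg(S)$.
\item For $M\in\Gproj R$ we have $\Tor^R_n(M,U)=0$ for all $n>0$, and every
$d$-th syzygy of $M\otimes_RU$ belongs to $\Gproj S$.
\end{enumerate}
\end{theorem}

\subsection*{Singularity categories}

\begin{proof}[Proof of Theorem~\ref{thm:bimodule}\,\textup{(i)}]
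The two functors are adjoint between $\D(R)$ and $\D(S)$. Let $H$ denote either
of them. Since $R$ is sent to $U$ and $S$ to $B$, the functor $H$ preserves
perfect complexes. By (a) and (b), it widens the range of degrees in which a
complex has homology by at most a fixed amount.

Let $X$ have finitely generated total homology, and let $P$ be a bounded above
resolution of $X$ by finitely generated projectives. Then $HX$ has bounded
homology. In any given degree, this homology agrees with that of the perfect
complex $H(P^{\geq-n})$ once $n$ is large, so it is finitely generated.

Hence the adjunction restricts to the bounded derived categories, and both
functors descend to the quotients by the perfect complexes. The unit and counit
descend with them and still satisfy the triangle identities --- compare
\cite[Lemma~1.2]{Or}.
\end{proof}

\subsection*{Gorenstein projective modules}

\begin{proof}[Proof of Theorem~\ref{thm:bimodule}\,\textup{(ii)}]
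Take sequences \eqref{eq:pieces} forming a totally acyclic complex with $M_0=M$.
For $n>0$ and $m\geq0$ we have
$\Tor_n^R(M_i,U)\cong\Tor_{n+m}^R(M_{i+m},U)$, which vanishes for large $m$
by~(a). Therefore $M_i\Lotimes_RU\cong M_i\otimes_RU$, and the sequences
\[
0\to M_i\otimes_RU\to P^i\otimes_RU\to M_{i+1}\otimes_RU\to0
\]
are exact. By (b) they lie in $\modules S$, and their middle terms have
projective dimension at most $d$.

For each $i$ choose a $d$-th syzygy $N_i$ of $M_i\otimes_RU$. The horseshoe
lemma gives exact sequences
\[
0\to N_i\to Q^i\to N_{i+1}\to0
\]
in which $Q^i$ is a $d$-th syzygy of $P^i\otimes_RU$, and hence finitely
generated projective. By Subsection~\ref{sub:gproj}, it remains to show that the
group
\begin{equation}\label{eq:ext}
\Ext^1_S(N_i,S)\cong\Ext^{d+1}_S(M_i\otimes_RU,S)
\cong\Hom_{\D(R)}(M_i,B[d+1])
\end{equation}
vanishes for each $i$. By (c), the complex $B[d+1]$ is a finite iterated
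extension of objects $E[n]$ with $E$ finitely generated projective and $n>0$.
For each of these, $\Hom_{\D(R)}(M_i,E[n])=\Ext^n_R(M_i,E)=0$.
\end{proof}

\begin{remark}
Given (a) and (b), the isomorphism \eqref{eq:ext} identifies the exact
obstruction. The conclusion of (ii) holds if and only if
$\Hom_{\D(R)}(M,B[d+1])=0$ for all $M\in\Gproj R$. For instance, it suffices
that $B$ be a bounded complex, in degrees at most $d$, of modules $L$ with
$\Ext^{>0}_R(\Gproj R,L)=0$. For large $d$ this is one of the hypotheses
considered in \cite{QXZZ}.
\end{remark}

\subsection*{Application to morphisms of rings}

\begin{proof}[Proof of Theorem~\textup{I}]
(i) Take $U={}_\Lambda\Gamma_\Gamma$ and $d=0$. Here $\RHom_\Gamma(U,-)$ is
restriction of scalars, so $B=\Gamma_\Lambda$. Condition (b) is trivial, while
(a) and (c) are the two assumptions on $f$. Theorem~\ref{thm:bimodule} gives the
adjoint pair. It also shows, for $M\in\Gproj\Lambda$, that
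$M\otimes_\Lambda\Gamma$ lies in $\Gproj\Gamma$ and that the natural map
$M\Lotimes_\Lambda\Gamma\to M\otimes_\Lambda\Gamma$ is invertible. As
$-\otimes_\Lambda\Gamma$ preserves projective modules, we obtain the commutative
square.

(ii) Take $U={}_\Gamma\Gamma_\Lambda$. Now $-\Lotimes_\Gamma U$ is restriction
of scalars, and $B=\RHom_\Lambda(\Gamma,\Lambda)$. Condition (a) is trivial,
while (b) and (c) hold by assumption for any large $d$.
Theorem~\ref{thm:bimodule} gives the right adjoint. It also shows that a $d$-th
syzygy $N$ over $\Lambda$ of any $M\in\Gproj\Gamma$ lies in $\Gproj\Lambda$.
Thus $\res_{\Dsg}M\cong N[d]$ belongs to $\Gstable\Lambda$.

(iii) Write $F=-\Lotimes_\Lambda\Gamma$ and let $X\in\Db(\modules\Lambda)$.
Every finitely generated $k$-module has finite projective dimension, since the
free loci of its syzygies form an increasing open cover of the noetherian space
$\operatorname{Spec}k$. So $X$ is perfect over $k$, and $X\Lotimes_k\Lambda$ is
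perfect over $\Lambda$. By \eqref{eq:env}, the functor $\Phi_X$ therefore takes
$\perf\Lambdae$ into $\perf\Lambda$, and in particular
$X\Lotimes_\Lambda\Cone(f)$ is perfect. This complex is the cone of the unit
$X\to X\Lotimes_\Lambda\Gamma$, so the unit is invertible in $\Dsg(\Lambda)$.
Hence $F$ is fully faithful on $\Dsg(\Lambda)$, and by (i) so is
$-\otimes_\Lambda\Gamma$ on $\Gstable\Lambda$. We identify both categories with
their essential images.

Adjunction shows that there are no non-zero morphisms from $\Dsg(\Lambda)$ to
$\Ker(\res_{\Dsg})$. For $Y\in\Dsg(\Gamma)$, complete the counit to a triangle
\[
F\res_{\Dsg}Y\xrightarrow{\ \varepsilon\ }Y\to Z\to(F\res_{\Dsg}Y)[1].
\]
As the unit is invertible, so is $\res_{\Dsg}\varepsilon$ by a triangle
identity. Thus $Z\in\Ker(\res_{\Dsg})$, and we have a stable $t$-structure.
Finally, assume the hypothesis of (ii) and let $Y\in\Gstable\Gamma$. Then
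$\res_{\Dsg}Y\in\Gstable\Lambda$ by (ii), so the first term of the triangle lies
in $\Gstable\Gamma$ by (i). Hence so does $Z$, and the $t$-structure restricts
as claimed.
\end{proof}

\subsection*{An example}

Unless $\Lambda$ is flat over $k$, the enveloping algebra in Theorem~I\,(iii)
cannot be replaced by the underived one.

\begin{example}\label{ex:underived}
Let $k=K[t]$ for a field $K$, put $\Lambda=k/(t^2)$, and let
$f\colon\Lambda\to\Gamma=\Lambda\times\Lambda$ be the diagonal. Then $\Gamma$ is
free over $\Lambda$ on both sides. Moreover
$\Lambda^{\op}\otimes_k\Lambda=\Lambda$, and $\Cone(f)\cong\Lambda$ is free over
this ring. However, $-\Lotimes_\Lambda\Gamma$ is the diagonal functor
\[
\Dsg(\Lambda)\to\Dsg(\Lambda)\times\Dsg(\Lambda),
\]
which is not full because $\Dsg(\Lambda)\neq0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BJO}
P.~A. Bergh, D.~A. Jorgensen, and S.~Oppermann, \emph{The Gorenstein defect
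category}, Q. J. Math. \textbf{66} (2015), no.~2, 459--471.

\bibitem{Bu}
R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate-cohomology over
Gorenstein rings}, manuscript (1986), available at
http://hdl.handle.net/1807/16682.

\bibitem{Ch}
X.-W. Chen, \emph{Relative singularity categories and Gorenstein-projective
modules}, Math. Nachr. \textbf{284} (2011), no.~2-3, 199--212.

\bibitem{CHQW}
Y.~Chen, W.~Hu, Y.~Qin, and R.~Wang, \emph{Singular equivalences and
Auslander--Reiten conjecture}, arXiv:2011.02729.

\bibitem{Da}
G.~Dalezios, \emph{On singular equivalences of Morita type with level and
Gorenstein algebras}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1093--1106;
arXiv:2001.05749.

\bibitem{HP}
W.~Hu and S.~Pan, \emph{Stable functors of derived equivalences and Gorenstein
projective modules}, Math. Nachr. \textbf{290} (2017), 1512--1530;
arXiv:1512.06522.

\bibitem{MT}
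N.~Mahdou and M.~Tamekkante, \emph{Strongly $n$-Gorenstein projective, injective
and flat modules}, Acta Math. Univ. Comenian. \textbf{87} (2018), 35--53.

\bibitem{OPS}
S.~Oppermann, C.~Psaroudakis, and T.~Stai, \emph{Change of rings and singularity
categories}, Adv. Math. \textbf{350} (2019), 190--241; arXiv:1801.07995.

\bibitem{Or}
D.~O. Orlov, \emph{Triangulated categories of singularities and D-branes in
Landau--Ginzburg models}, Tr. Mat. Inst. Steklova \textbf{246} (2004), 240--262.

\bibitem{QXZZ}
Y.~Qin, X.~Xu, J.~Zhang, and G.~Zhou, \emph{Categorical properties and
homological conjectures for bounded extensions of algebras}, arXiv:2407.21480.

\bibitem{We}
C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge Studies
in Advanced Mathematics, vol.~38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
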